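\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\numberwithin{equation}{section}

\title{Higher Fano varieties without rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

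\begin{document}

\begin{abstract}
For every $r$ we construct Fano varieties over the function field of a surface whose first $r$ Chern characters are positive, and which have no Brauer obstruction and no rational point. They are factorial terminal local complete intersections, smooth in any prescribed codimension. For $r=2$ there are also smooth Deligne--Mumford stacks with these properties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positivity of the first Chern class forces the existence of rational points over function fields of complex curves. Indeed, a Fano variety with log terminal singularities is rationally connected \cite{QZhang}, and so it has a point over such a field by the theorem of Graber, Harris and Starr \cite{GHS}. Over fields of higher transcendence degree, the model statement is the following.

\begin{thm*}[Tsen--Lang \cite{Lang}]
Let $K$ be the function field of a complex variety of dimension $r$. A complete intersection of type $(d_1,\dots,d_c)$ in $\PP^n_K$ has a $K$-point whenever $\sum d_i^r\leq n$.
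\end{thm*}

The inequality says that the Chern characters $\ch_1,\dots,\ch_r$ of the virtual tangent bundle are positive multiples of powers of the hyperplane class. No smoothness is required. These classes are defined for every local complete intersection (lci) variety $X$, and we call $X$ \emph{$r$-Fano} if $\ch_1(X),\dots,\ch_r(X)$ are positive (see Section~\ref{positivity}).

The $2$-Fano condition is due to de Jong and Starr \cite{dJS06,dJS07}, who considered it for manifolds and for smooth Deligne--Mumford stacks \cite[Problem 1.4]{dJS06}. It was meant as a computable substitute for rational simple connectedness, the hypothesis under which sections over surfaces are produced in \cite{dJHS}. Araujo and Castravet found evidence in its favor \cite{AC12}. They also classified the $2$-Fano manifolds of high index, motivated by the case $r=2$ of the following question (\cite[Questions 1.1]{AC13}; see \cite[Section 1]{Higher} for general $r$).

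\begin{question}\label{question}
Let $K$ be the function field of a complex variety of dimension $r$. Does an $r$-Fano variety over $K$ with vanishing Brauer obstruction have a $K$-point?
\end{question}

The question was raised there for manifolds. Both theorems on which it is modeled hold for terminal lci varieties. Our main result shows that in this class the answer is negative for every $r\geq2$. In fact, no fixed number of positive Chern characters is enough, even over a surface.

In the statements below, $K$ is the function field of any complex variety of dimension at least $2$. We say that $X$ has \emph{split Picard group} if $\Pic(X)\to\Pic(X_{\Kb})$ is an isomorphism. This implies that the Brauer obstruction vanishes.

\begin{thm}\label{main}
Let $r\geq2$, $\rho\geq 2$ and $c\geq4$ be integers. There is an $r$-Fano variety $X$ over $K$ with the following properties.
\begin{itemize}
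\item $X$ is a locally factorial terminal lci variety, and its singular locus has codimension at least $c$.
\item The Picard group of $X$ is split and isomorphic to $\ZZ^\rho$.
\item $X$ has no zero-cycle of degree $1$. In particular, $X(K)=\emptyset$.
\end{itemize}
\end{thm}

By contrast, the known $2$-Fano manifolds, surveyed in \cite{AC23}, all have Picard number $1$.

The evidence in \cite{AC12} concerns the polarized family $(H_x,L_x)$ of minimal rational curves through a general point: on a $2$-Fano manifold, $-2K_{H_x}-(\dim H_x)L_x$ is ample. The answer to Question~\ref{question} remains negative when these curves avoid the singularities and have the same property.

\begin{thm}\label{lines}
For $r=\rho=2$, the variety in Theorem~\ref{main} can be chosen so that the rational curves of minimal degree through a general point $x$ lie in the smooth locus, $H_x$ is a smooth complete intersection of quadrics, and $-2K_{H_x}-(\dim H_x)L_x$ is ample. For $c\leq7$ there is such an example of dimension $16$ in which $2\ch_2(X)$ is the square of a very ample class.
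\end{thm}

It is also negative for the smooth stacks allowed in \cite{dJS06}.

\begin{thm}\label{stack}
In every dimension $\geq10$ there is a smooth proper $2$-Fano Deligne--Mumford stack over $K$, with split Picard group, whose coarse space has no zero-cycle of degree $1$. The stabilizers are trivial outside a locus of dimension $7$, and the coarse space is a terminal Fano variety.
\end{thm}

We do not settle Question~\ref{question} for smooth varieties. There we prove two results. The first shows that positivity of $\ch_2$ cannot be weakened to positivity off a subvariety of high codimension, even if $\ch_2$ is nef and big. The second shows that the singularities in Theorems~\ref{main} and \ref{lines} cannot be removed from our construction.

\begin{thm}\label{big}
For every $c$ there is a smooth Fano variety $X$ over $K$, with split Picard group and no zero-cycle of degree $1$, such that $\ch_2(X)$ is nef and big, and $\ch_2(X)\cdot S>0$ for every surface $S$ not contained in a fixed subvariety of codimension at least $c$.
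\end{thm}

\begin{thm}\label{obstruction}
Let $\cE$ be a vector bundle on a complex projective manifold $Z$ of positive dimension. Let $X\subset\PP(\cE)$ be a variety which is a complete intersection of divisors of relative degree at least $2$. If the general fiber of $X\to Z$ is smooth of positive dimension, then $\ch_2(X)$ is not positive.
\end{thm}

Our starting point is an example of de Jong and Starr \cite[Section 3]{dJS06}: a bundle $\PP(\cO\oplus\cO(-a))$ over a hypersurface can have nef $\ch_2$ although the hypersurface does not. They also showed that projective bundles over Fano manifolds are never $2$-Fano \cite[Section 4]{dJS06}, and Theorem~\ref{obstruction} extends this. We take as base a hypersurface without rational points, and as fiber a complete intersection with a $\CC^*$-action. Equations and variables contribute to the Chern characters with opposite signs. We choose their weights so that, in each coefficient, the contribution of the desired sign dominates. Singular toric varieties of Picard number $2$ satisfying the toric analogue of the $2$-Fano condition were found earlier by Sato and Suyama \cite{SS}.

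Section~\ref{prelim} fixes the definitions. In Section~\ref{first} we describe the base of all our examples and prove Theorem~\ref{stack}. Section~\ref{bundles} contains the Chern character computations. Theorems~\ref{main} and \ref{lines} are proved in Sections~\ref{joins} and \ref{curves}, and the two results on the smooth case in Section~\ref{smooth}.

\medskip
\noindent{\bf Notation.}
Varieties are geometrically integral. Singularities, positivity and rational curves on a $K$-variety refer to its base change to $\Kb$. We write $\PP(\cE)=\Proj(\Sym\cE)$. We use the same symbol for a line bundle, its first Chern class, and their pullbacks.

\section{Higher Fano varieties}\label{prelim}

\subsection{Positivity}\label{positivity}
Let $X$ be a projective lci variety, embedded in a smooth variety $P$ with normal bundle $N$. The class $[T_P|_X]-[N]\in K^0(X)$ does not depend on the embedding \cite[B.7.6]{Fulton}. We denote its Chern characters by $\ch_k(X)$. In particular, $\ch_1(X)=-K_X$.

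Fix an ample class $H$. A class $\alpha$ of codimension $k$ is \emph{positive} if there is $\varepsilon>0$ such that
$$\alpha\cdot V\geq\varepsilon\, H^k\cdot V$$
for all subvarieties $V$ of dimension $k$. This does not depend on $H$. For $k=1$ it is ampleness. For smooth $X$ it is equivalent to positivity on $\overline{\mathrm{NE}}_k(X)\setminus\{0\}$, which is the definition in \cite{AC13}, because $H^k$ is positive on that set \cite{FL}. The same definition applies, with rational coefficients, to smooth Deligne--Mumford stacks with projective coarse space.

We call $\alpha$ \emph{nef} if $\alpha\cdot V\geq 0$ for all $V$. We call it \emph{big} if $\alpha-\varepsilon H^k$ is numerically equivalent to an effective $\QQ$-cycle for some $\varepsilon>0$.

\subsection{Singularities}\label{sing}
We say that a variety is \emph{mildly singular} if it is a terminal lci variety whose singular locus has codimension at least $4$. Smooth varieties are included. A product of mildly singular varieties is mildly singular, as one sees by computing discrepancies on a product of resolutions.

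We use two theorems of Grothendieck \cite[XI.3.14 and XII.3.7]{SGA2}. An lci variety whose singular locus has codimension at least $4$ is locally factorial. The Picard group of a complete intersection of dimension at least $3$ in projective space is generated by $\cO(1)$.

\subsection{The Brauer obstruction}
For a projective $K$-variety $X$ there is an exact sequence
$$0\to\Pic(X)\to\Pic(X_{\Kb})^{\mathrm{Gal}(\Kb/K)}\to\Br(K).$$
The last map is the Brauer obstruction. It vanishes if the Picard group is split. In our examples this group is also free of finite rank. A basis of it then defines a universal torsor over $X$, so the elementary obstruction vanishes as well.

\section{First examples}\label{first}

\subsection{Hypersurfaces without points}
Let $s,t\in K$ be regular parameters at a point of codimension $2$ on a smooth model of $K$. For a prime $p\geq3$, consider the smooth hypersurface
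$$Z_p=\Big\{\sum_{0\leq i,j<p}s^it^jz_{ij}^p=0\Big\}\subset\PP_K^{p^2-1}.$$
Its Picard group is split and generated by the hyperplane class $h$, and
\begin{equation}\label{chZ}
k!\,\ch_k(Z_p)=(p^2-p^k)h^k\qquad(k\geq1).
\end{equation}
These are the classical examples showing that the Tsen--Lang bound is sharp.

\begin{lemma}\label{nopoints}
If a $K$-variety admits a morphism to $Z_p$, then all its closed points have degree divisible by $p$.
\end{lemma}

\begin{proof}
Completion embeds $K$ in a field $\widehat K=\kappa((s))((t))$. This field has a henselian valuation $v$ with value group $\ZZ^2$ and $v(s^it^j)=(j,i)$. Suppose that $Z_p$ has a point over an extension $K'/K$ of degree prime to $p$. Some factor of $K'\otimes_K\widehat K$ has degree $\nu$ prime to $p$ over $\widehat K$, and the extension of $v$ to this factor takes values in $\frac1\nu\ZZ^2$. For $z_{ij}\neq0$ we get
$$\nu\, v(s^it^jz_{ij}^p)\equiv\nu\,(j,i)\pmod{p\ZZ^2}.$$
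So the nonzero terms of the equation have distinct valuations, and their sum cannot vanish.
\end{proof}

\subsection{Weighted projective bundles}

\begin{proof}[Proof of Theorem~\ref{stack}]
Let $n\geq3$ and $a=n-1$. Let $\mathbf G_m$ act on the total space of $\cO^{\oplus n}\oplus\cO(h)$ over the sevenfold $Z_3$ with weights $(1,\dots,1,a)$. Let $\cX$ be the quotient stack of the complement of the zero section. It is smooth and proper of dimension $n+7$. Its Picard group is split, with basis $h$ and the class $\eta$ of the standard character. The fiber coordinates $x_1,\dots,x_n$ are sections of $\eta$, and the last coordinate $y$ is a section of $a\eta+h$.

The stabilizers are trivial outside $\Sigma=\{x_1=\dots=x_n=0\}$. Near $\Sigma$ the coarse space is locally $Z_3\times(\Aff^n/\mu_a)$, with $\mu_a$ acting by scalars. This is resolved by one blow-up, with discrepancy $\frac na-1>0$, so it is terminal. By Lemma~\ref{nopoints} the coarse space has no zero-cycle of degree $1$.

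Set $\lambda=h/a$ and $\xi=\eta+\lambda$. The sections $y$ and $x_l^az_{ij}$ generate $a\xi$. Thus $\xi$ is nef and relatively ample, and $\xi+\lambda$ is ample. The Euler sequence and \eqref{chZ} give
\begin{align*}
c_1(\cX)&=(n+a)\xi+(6a-n)\lambda,\\
2\ch_2(\cX)&=a^2\xi^2+n(\xi-\lambda)^2
=(a^2-n)\xi^2+2n\,\xi(\xi-\lambda)+n\lambda^2.
\end{align*}
In particular, $c_1(\cX)$ is ample.

For every surface $S$ we have $\xi(\xi-\lambda)\cdot S\geq0$. Indeed, if $S\not\subset\Sigma$, then some $x_l$ cuts out an effective divisor of class $\xi-\lambda$ on $S$. If $S\subset\Sigma$, then $y$ vanishes nowhere on $S$, so $\xi|_S\equiv0$. Since $a^2-n\geq1$, it follows that
$$2\ch_2(\cX)\cdot S\geq(\xi^2+\lambda^2)\cdot S\geq\tfrac13(\xi+\lambda)^2\cdot S.$$
Hence $\cX$ is $2$-Fano.
\end{proof}

\section{Chern characters of bundles of complete intersections}\label{bundles}

Give the coordinates $x_0,\dots,x_M$ of $\PP^M_\CC$ integer weights $w_i\geq0$. Let $F\subset\PP^M_\CC$ be a complete intersection of forms $f_j$, where $f_j$ has degree $e_j$ and is also homogeneous of weight $b_j$. Define
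\begin{equation}\label{Pk}
P_k(\xi,L)=\sum_i(\xi-w_iL)^k-\sum_j(e_j\xi-b_jL)^k.
\end{equation}

Let $Z$ be a projective $K$-variety with an ample line bundle $L$. Set $\cE=\bigoplus_iL^{\otimes w_i}$, and let $\xi$ be the tautological class on $\PP(\cE)$. Then $x_i$ is a section of $\xi-w_iL$, and hence $f_j$ is a section of $e_j\xi-b_jL$. We denote the common zero scheme of the $f_j$ by
$$F(Z,L)\subset\PP(\cE).$$
Over any open set $U\subset Z$ on which $L$ is trivial, it is isomorphic to $U\times F$.

\begin{lemma}\label{bundle}
Assume that $F$ and $Z$ are mildly singular, with singular loci of codimension at least $c$, and that $\dim F\geq3$. Let $X=F(Z,L)$.
\begin{itemize}
\item[(i)] $X$ is mildly singular, with singular locus of codimension at least $c$.
\item[(ii)] $\Pic(X_{\Kb})=\Pic(Z_{\Kb})\oplus\ZZ\xi$. If $Z$ has split Picard group, so does $X$.
\item[(iii)] $\xi$ is nef and $\xi+L$ is ample.
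\item[(iv)] $k!\,\ch_k(X)=P_k(\xi,L)+k!\,\ch_k(Z)$ for all $k\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from local triviality. By Section~\ref{sing}, a line bundle on $X_{\Kb}$ becomes trivial on all fibers after a twist by a multiple of $\xi$. By the seesaw theorem it is then a pullback, and (ii) follows. Part (iii) holds because $\cE$ is nef and $\cE\otimes L$ is ample. Finally, by the relative Euler sequence, the virtual tangent class of $X$ is that of $Z$ plus
$$\sum_i[\cO(\xi-w_iL)]-[\cO]-\sum_j[\cO(e_j\xi-b_jL)].$$
This gives (iv).
\end{proof}

\section{$r$-Fano varieties without rational points}\label{joins}

By Lemma~\ref{bundle}, we want a fiber $F$ for which all coefficients of $P_2,\dots,P_r$ are positive. A variable of positive weight contributes positively to the even powers of $L$, and an equation of positive weight contributes positively to the odd powers. We use $r$ widely separated weights, the $j$-th of which controls the coefficient of $L^j$.

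\begin{prop}\label{fiber}
Given $r\geq2$ and $c\geq4$, there is an integer $W>0$ with the following property. For all sufficiently large $a$ there is a mildly singular complete intersection $F$, with weights as in Section~\ref{bundles}, such that:
\begin{itemize}
\item[(i)] $\dim F\geq a$, and the singular locus of $F$ has codimension at least $c$;
\item[(ii)] $P_1=\iota\,\xi-WL$ for some $\iota\geq a$;
\item[(iii)] $P_k-2(\xi+L)^k$ has nonnegative coefficients for $2\leq k\leq r$.
\end{itemize}
\end{prop}

\begin{proof}
Choose integers $e\geq3$ and $D$ with $e^2-2\geq c$ and $D\geq2re^r$. For $1\leq l\leq r$ set
$$\omega_l=D^{2l},\qquad N_l=D^{r^2-l^2}.$$
We take the following variables and equations:
\begin{itemize}
\item $a$ variables of weight $0$;
\item for each even $l$, $N_l$ variables of weight $\omega_l$;
\item for each odd $l$, $N_l$ disjoint groups of $e^2-1$ variables of weight $\omega_l$, and for each group the Fermat equation of degree $e$ in its variables.
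\end{itemize}

Let $C\subset\Aff^{e^2-1}$ be the cone defined by one Fermat equation. It has dimension $e^2-2$ and is smooth away from its vertex. Blowing up the vertex resolves it, with discrepancy $e^2-2-e>0$. The affine cone over $F$ is the product of an affine space and copies of $C$. It is therefore mildly singular, with singular locus of codimension $e^2-2$. Away from the origin it is locally $F\times\mathbf G_m$. So $F$ is mildly singular and (i) holds.

Formula \eqref{Pk} becomes
$$P_k=a\,\xi^k+\sum_{l=1}^rN_l\,\epsilon_{l,k}\,(\xi-\omega_lL)^k,\qquad
\epsilon_{l,k}=\begin{cases}1&l\text{ even},\\ e^2-1-e^k&l\text{ odd}.\end{cases}$$
All $\epsilon_{l,1}$ are positive. This gives (ii) with $W=\sum_lN_l\epsilon_{l,1}\omega_l$, which is independent of $a$.

Now let $2\leq k\leq r$. Then $1\leq(-1)^l\epsilon_{l,k}\leq e^r$. Write $P_k=\sum_j\binom kjA_{k,j}\,\xi^{k-j}L^j$. For $1\leq j\leq k$ we have $N_l\omega_l^j=D^{r^2+j^2-(l-j)^2}$, so
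$$A_{k,j}=D^{r^2+j^2}\sum_{l=1}^r(-1)^j\epsilon_{l,k}\,D^{-(l-j)^2}.$$
The term $l=j$ of this sum is at least $1$. Every other term has absolute value at most $e^r/D$. Hence
$$A_{k,j}\geq D^{r^2+j^2}\Big(1-\frac{re^r}{D}\Big)\geq2.$$
Finally, $A_{k,0}=a+\sum_lN_l\epsilon_{l,k}\geq2$ for large $a$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W$ be as in Proposition~\ref{fiber}. Choose a prime $p>\rho W+1$, and then choose $F$ with $a\geq\max(p,r)$. Define polarized varieties $(X_j,H_j)$ for $1\leq j\leq\rho$ by
$$(X_1,H_1)=(Z_p,\,ph),\qquad X_{j+1}=F(X_j,H_j),\qquad H_{j+1}=\xi_j+H_j,$$
where $\xi_j$ is the tautological class on $X_{j+1}$. Set $X=X_\rho$. By Lemma~\ref{bundle} and Section~\ref{sing}, the singularities and the Picard group of $X$ are as claimed. By Lemma~\ref{nopoints}, $X$ has no zero-cycle of degree $1$.

We first check that $X$ is Fano. Set $I_j=p-1-(j-1)W>0$. We claim that $R_j=-K_{X_j}-I_jH_j$ is nef. By \eqref{chZ}, $R_1=0$. By Lemma~\ref{bundle}(iv),
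$$R_{j+1}=R_j+(\iota-I_{j+1})\,\xi_j,$$
and the claim follows since $\iota\geq p$. So $-K_X$ is ample.

Now let $2\leq k\leq r$. Write $\alpha\succeq\beta$ if $\alpha-\beta$ is a nonnegative combination of products of nef divisor classes. By \eqref{chZ},
$$k!\,\ch_k(X_1)=p^2h^k-H_1^k\succeq-H_1^k.$$
If $k!\,\ch_k(X_j)\succeq-H_j^k$, then Lemma~\ref{bundle}(iv) and Proposition~\ref{fiber}(iii) give
$$k!\,\ch_k(X_{j+1})\succeq2(\xi_j+H_j)^k-H_j^k\succeq H_{j+1}^k.$$
As $\rho\geq2$, induction yields $k!\,\ch_k(X)\succeq H_\rho^k$. Thus $\ch_k(X)$ is positive.
\end{proof}

\begin{rmk}
The absence of sections is not caused by reducible or multiple fibers. Consider hypersurfaces of bidegree $(2p-2,p)$ in $\PP^2\times\PP^{p^2-1}$. For each $m$, those whose equation has a nonzero solution in forms of degree $m$ on $\PP^2$ form a closed set. By Lemma~\ref{nopoints}, this set does not contain the homogenized equation of $Z_p$. So a very general such hypersurface has no rational section over $\PP^2$. All its fibers are integral, since non-integral forms of degree $p$ in $p^2$ variables have codimension greater than $2$.

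Applying the construction fiberwise, we obtain a flat projective family over $\PP^2$ with integral fibers and no rational section. Its general member is $r$-Fano, and its generic fiber has split Picard group.
\end{rmk}

\section{Minimal rational curves}\label{curves}

The fibers in Section~\ref{joins} are cones, so some lines through a general point meet the singular locus. For $r=2$ we can avoid this.

Let $m\geq3$ and $n=4m-3$. Let $Y\subset\PP^{n-1}$ be a smooth complete intersection of quadrics $q_1,\dots,q_m$ in the variables $x=(x_1,\dots,x_n)$. Set
$$F=\{x_0y_j=q_j(x),\ 1\leq j\leq m\}\subset\PP^{n+m},\qquad\Lambda=\{x_0=0,\ x=0\}\cong\PP^{m-1}.$$

\begin{lemma}\label{quadrics}
$F$ is a mildly singular complete intersection of dimension $n$, smooth outside $\Lambda$. The lines on $F$ through a point with $x_0\neq0$ are parametrized by $Y$ and do not meet $\Lambda$.
\end{lemma}

\begin{proof}
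The Jacobian matrix has rank $m$ on $F\setminus\Lambda$. Where $x_0\neq0$, this is seen from the derivatives in $y$. Where $x_0=0$, it follows from the smoothness of $Y$. So $F$ is a complete intersection of dimension $n$, in which $\Lambda$ has codimension $3m-2\geq7$.

In the chart $y_1=1$ we eliminate $x_0=q_1(x)$ and obtain
$$\{q_j(x)=y_jq_1(x),\ 2\leq j\leq m\}\subset\Aff^n\times\Aff^{m-1}.$$
In $\PP^{n-1}\times\Aff^{m-1}$, the same equations define an open subset $\Gamma$ of the blow-up of $\PP^{n-1}$ along $Y$. In particular, $\Gamma$ is smooth. Blowing up $\{x=0\}$ therefore resolves our chart by the total space of $\cO_\Gamma(-1)$. By adjunction, the discrepancy is $(n-1)-2(m-1)=2m-2>0$. The other charts are symmetric, so $F$ is terminal.

For $v\in\CC^n$, the substitution
$$x\mapsto x+x_0v,\qquad y_j\mapsto y_j+2q_j(v,x)+q_j(v)x_0$$
preserves $F$ and $\Lambda$. Here $q_j(v,x)$ is the associated bilinear form. These automorphisms act transitively on $F\cap\{x_0\neq0\}$, so it suffices to consider the point $(1:0:0)$. The line $\tau\mapsto(1:\tau x:\tau y)$ lies on $F$ exactly when $y=0$ and $q_1(x)=\dots=q_m(x)=0$. These lines miss $\Lambda$.
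\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines}]
Take $m\geq3$ with $3m-2\geq c$. Give the $y_j$ weight $0$, give $x_1,\dots,x_n$ weight $1$, and give $x_0$ weight $2$. Each equation then has weight $2$, and \eqref{Pk} gives
\begin{align*}
P_1&=(3m-2)\xi-(2m-1)L,\\
P_2&=m\xi^2-3(\xi-L)^2+(\xi-2L)^2=(m-2)\xi^2+2\xi L+L^2.
\end{align*}
Choose a prime $p\geq3$ with $p^2-p\geq2m$, and let $X=F(Z_p,h)$. By \eqref{chZ} and Lemma~\ref{bundle},
\begin{align*}
-K_X&=(3m-2)\xi+(p^2-p-2m+1)h,\\
2\ch_2(X)&=(\xi+h)^2+(m-3)\xi^2.
\end{align*}
So $X$ is $2$-Fano. The other properties listed in Theorem~\ref{main} follow from Lemmas~\ref{nopoints}, \ref{bundle} and \ref{quadrics}.

Let $C$ be an irreducible curve through a point with $x_0\neq0$. Since $x_0$ is a section of $\xi-2h$, we have $\xi\cdot C\geq2h\cdot C$. As $\xi+h$ is ample, this forces $\xi\cdot C\geq1$. Hence $-K_X\cdot C\geq3m-2$, with equality exactly for lines in a fiber. By Lemma~\ref{quadrics}, these lines lie in the smooth locus and $(H_x,L_x)\cong(Y,\cO(1))$. We have $\dim Y=3m-4$ and $-K_Y=(2m-3)L_x$, so
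$$-2K_{H_x}-(\dim H_x)L_x=(m-2)L_x$$
is ample. For $m=p=3$ we get $\dim X=9+7=16$ and $2\ch_2(X)=(\xi+h)^2$, with $\xi+h$ very ample.
\end{proof}

\section{The smooth case}\label{smooth}

\subsection{Odd symplectic Grassmannians}
Let $k\geq3$ be odd. Let $V_0$ be a symplectic vector space of dimension $3k-3$, and extend its form by zero to $V_0\oplus\CC$. The isotropic $k$-dimensional subspaces of $V_0\oplus\CC$ form an odd symplectic Grassmannian. It is smooth and connected, and is cut out transversally in $G(k,3k-2)$ by a section of $\wedge^2\cS^*$, where $\cS$ is the universal subbundle. Its Picard group is generated by the Pl\"ucker class \cite{Mihai,Pasquier}. These varieties are among the known $2$-Fano manifolds \cite{AC23}.

\begin{proof}[Proof of Theorem~\ref{big}]
Take $k>c$ and a prime $p\geq3$ with $p^2-p\geq k$. On $Z_p$ consider the bundle $\cV=(V_0\otimes\cO)\oplus\cO(h)$, with the skew form pulled back from the first summand. Let $X\to Z_p$ be the bundle of isotropic $k$-dimensional subspaces of $\cV$. It is smooth, and has no zero-cycle of degree $1$ by Lemma~\ref{nopoints}. As in Lemma~\ref{bundle}(ii), its Picard group is split, with basis $h$ and $\sigma=c_1(\cS^*)$.

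The relative tangent class is $[\cS^*\otimes\cV]-[\cS^*\otimes\cS]-[\wedge^2\cS^*]$. With $\tau=\ch_2(\cS^*)$ we have
\begin{align*}
\ch_2(\cS^*\otimes\cV)&=(3k-2)\tau+\sigma h+\tfrac k2h^2,\\
\ch_2(\cS^*\otimes\cS)&=2k\tau-\sigma^2,\\
\ch_2(\wedge^2\cS^*)&=(k-2)\tau+\tfrac12\sigma^2.
\end{align*}
Setting $\xi=\sigma+h$, we obtain
$$-K_X=(2k-1)\xi+(p^2-p-k+1)h,\qquad 2\ch_2(X)=\xi^2+(k-1)h^2.$$

The Pl\"ucker embedding places $X$ in
$$\PP\big(\wedge^k\cV^*\otimes\cO(h)\big)=\PP\big(\cO(h)^{\oplus\alpha}\oplus\cO^{\oplus\beta}\big),$$
for suitable $\alpha$ and $\beta$, with tautological class $\xi$. So $\xi$ is globally generated, $\xi+h$ is ample, $X$ is Fano, and $\ch_2(X)$ is nef. Since $h$ is very ample, the morphism defined by $\xi$ is injective outside
$$\Sigma=X\cap\PP(\cO^{\oplus\beta}).$$
This is the locus of subspaces containing the kernel of the form. It is the product of $Z_p$ and the symplectic Grassmannian $SG(k-1,3k-3)$, and has codimension $k-1$ in $X$. If $S\not\subset\Sigma$, then $\xi^2\cdot S>0$, and so $\ch_2(X)\cdot S>0$.

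Finally, $\xi$ is big. Write $\xi\equiv A+E$, with $A$ an ample and $E$ an effective $\QQ$-divisor. Then $\xi^2-A^2\equiv E\cdot(\xi+A)$ is effective, and so is $h^2$. Hence $\ch_2(X)$ is big.
\end{proof}

This $X$ is not $2$-Fano: $\ch_2(X)$ vanishes on the products $C_1\times C_2\subset\Sigma$ of a curve in each factor.

\subsection{Smooth complete intersections in projective bundles}
Smoothness enters through the following variant of the classical semistability of smooth hypersurfaces.

\begin{lemma}\label{weights}
Let $F\subset\PP^M$ be a smooth complete intersection of dimension $n$, cut out by forms $f_j$ of degrees $e_j\geq2$. Give the coordinates $x_i$ real weights $\delta_i$. Suppose that every monomial of $f_j$ has weight at least $e_j\gamma_j$. Then for every $l$,
$$\sum_i\delta_i-\sum_j\gamma_j\geq(n+1)\gamma_l.$$
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. After subtracting a constant from all $\delta_i$ and $\gamma_j$, we may also assume that $\max_j\gamma_j=\gamma_1=0$. For $t>0$ set
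$$a(t)=\#\{i:\delta_i<-t\},\quad b(t)=\#\{j:\gamma_j<-t\},\quad u(t)=\#\{i:\delta_i>t\}.$$
We claim that $u(t)\geq a(t)-b(t)$. We may suppose that $a(t)>b(t)$.

Let $\Lambda_t\cong\PP^{a(t)-1}$ be the subspace on which all coordinates of weight $\geq-t$ vanish. Every $f_j$ with $\gamma_j\geq-t$ vanishes on $\Lambda_t$. So $F\cap\Lambda_t$ is nonempty of dimension at least $a(t)-b(t)-1$. The derivative $\partial f_1/\partial x_i$ vanishes on $\Lambda_t$ unless $\delta_i>(e_1-1)t\geq t$. Hence at most $u(t)$ of these derivatives are nonzero on $\Lambda_t$. They are forms of positive degree, and they have no common zero on $F\cap\Lambda_t$ because $F$ is smooth. This proves the claim.

Integrating the claim over $t>0$ gives $\sum\delta_i\geq\sum\gamma_j$, as required.
\end{proof}

To find surfaces on which $\ch_2$ is small, we follow the idea of S.~Zhang's theorem on successive minima \cite{SZhang}. It was applied to projective bundles in \cite{dJS06}.

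\begin{proof}[Proof of Theorem~\ref{obstruction}]
Let $n$ be the dimension of the general fiber. Since $X$ is irreducible, larger fibers occur only in codimension at least $2$ in $Z$. Let $B\subset Z$ be a general complete intersection curve, and $X_B$ its preimage. Then $X_B$ is a complete intersection in $\PP(\cE|_B)$, flat over $B$ with smooth generic fiber. In particular it is integral. Let $\varphi$ be the class of a fiber, and write the classes of the equations $f_j$ as $e_j(\xi-\gamma_j\varphi)$.

Choose a basis $x_0,\dots,x_M$ of the generic fiber of $\cE|_B$ adapted to the Harder--Narasimhan filtration, and let $\delta_i$ be the corresponding slopes. In characteristic $0$, tensor products and symmetric powers of semistable bundles are semistable. So the Harder--Narasimhan filtration of $\Sym^{e_j}\cE|_B$ is given by the weights of monomials. The equation $f_j$ is a map to this bundle from a line bundle of degree $e_j\gamma_j$. Therefore all its monomials have weight at least $e_j\gamma_j$. By Lemma~\ref{weights},
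$$\mu:=\frac{\sum\delta_i-\sum\gamma_j}{n+1}\geq\gamma_l\quad\text{for all }l.$$

Set $\eta=\xi-\mu\varphi$. Since $\xi^{n+1}\cdot X_B=(\prod e_j)(\sum\delta_i-\sum\gamma_j)$, we have $\eta^{n+1}\cdot X_B=0$. Also $\sum_i(\mu-\delta_i)=\sum_j(\mu-\gamma_j)$. Thus on $X_B$,
\begin{equation}\label{ch2B}
2\ch_2(X)\equiv\sum_i(\xi-\delta_i\varphi)^2-\sum_je_j^2(\xi-\gamma_j\varphi)^2=q\,\eta^2-2\theta\,\eta\varphi,
\end{equation}
where $q=M+1-\sum e_j^2$ and $\theta=\sum(e_j^2-1)(\mu-\gamma_j)\geq0$.

Suppose that $\ch_2(X)$ is positive. If $n=1$, then \eqref{ch2B} gives $\ch_2(X)\cdot X_B\leq0$, a contradiction. So $n\geq2$, and surfaces in the fibers show that $q>0$.

For a subvariety $V\subset X_B$ of dimension $k+1$ dominating $B$, set
$$d(V)=\eta^k\varphi\cdot V>0,\qquad \ell(V)=\frac{\eta^{k+1}\cdot V}{(k+1)\,d(V)}.$$
Let $k\geq2$ and let $t<\ell(V)$ be rational. On $V$, the class $\eta-t\varphi$ is relatively ample and has positive top self-intersection. Its sufficiently large and divisible multiples have no cohomology in degrees $\geq2$, because $B$ is a curve. By Riemann--Roch it is therefore represented by an effective $\QQ$-divisor $E$ on $V$. We have
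$$\eta^k\cdot E=\big((k+1)\ell(V)-t\big)d(V),\qquad\eta^{k-1}\varphi\cdot E=d(V).$$
Components of $E$ contained in fibers contribute positively to the first number, and zero to the second. So some component $V'$ of $E$ dominates $B$ and satisfies
$$\ell(V')\leq\ell(V)+\frac{\ell(V)-t}{k}.$$

Starting from $\ell(X_B)=0$, we obtain for every $\varepsilon>0$ a surface $S$ dominating $B$ with $\ell(S)\leq\varepsilon$. By \eqref{ch2B},
$$\ch_2(X)\cdot S=\big(q\,\ell(S)-\theta\big)d(S)\leq q\,\varepsilon\,d(S).$$
On the other hand, fix $N$ such that $\eta+N\varphi$ is ample on $X_B$, and set $H=\eta+(N+1)\varphi$. Then $H^2\cdot S\geq H\varphi\cdot S=d(S)$. As $\varepsilon$ is arbitrary, $\ch_2(X)$ is not positive.
\end{proof}

\end{document}
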